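\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\frb}{\mathfrak{b}}
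\newcommand{\frm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\charac}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Conjugacy classes in $G_2$]{Conjugacy classes in $G_2$ and their centralizers over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphisms of a Cayley algebra over any field are classified up to conjugacy, with no restriction on their order. Their centralizers are determined as group schemes, and the elements that are conjugate to their inverses are listed. All of the latter are products of two elements of square one.

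The field may be imperfect of characteristic $2$ or $3$. Symmetric bilinear forms and Artin--Schreier classes then appear among the invariants.
\end{abstract}

\maketitle

\section{Introduction}

The simple algebraic groups of type $G_2$ over a field $\FF$ are the automorphism groups of the Cayley algebras over $\FF$. Their conjugacy classes are known if $\FF$ is finite \cite{Chang,Enomoto} or algebraically closed (see \cite{Stuhler,LS} for the unipotent ones).

Over a general field, earlier results concern particular kinds of elements. Involutions were treated by Jacobson \cite{Jac} in characteristic $\neq2$, and by Hutchens and Schwartz \cite{HS} in characteristic $2$. Elduque \cite{Eld} classified the elements of order $3$ over every field and computed their centralizers. The maximal tori, which govern the semisimple elements, are studied in \cite{BGL,Fiori,Hooda}, and centralizers in anisotropic groups in \cite{Singh}. Singh and Thakur \cite{ST1,ST2} studied the elements conjugate to their inverses in characteristic $\ne 2$.

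The aim of this paper is to remove the hypothesis on the order from Elduque's classification. Normal forms and complete invariants are given for \emph{every} automorphism of \emph{every} Cayley algebra. No Jordan decomposition over $\FF$ is used, and indeed it may not exist.

The generalized eigenspace of an automorphism for the eigenvalue $1$ is a composition subalgebra. Its dimension, which is $2$, $4$ or $8$, will be called the \emph{type} of the automorphism. The classes of type $2$ are described by a quadratic \'etale algebra with a distinguished generator, together with a norm class (Theorem \ref{th:type2}). Those of type $4$ are described by a quaternion algebra, two conjugacy classes in it, and a norm class (Theorem \ref{th:type4}).

Type $8$ consists of the unipotent elements, and here the characteristic matters most (Theorem \ref{th:unipotent}). Elduque's invariant $[\cK,a]$, found in characteristic $3$, turns out to classify the subregular elements in all characteristics. In characteristic $p=2,3$ the regular classes correspond to the elements of $\FF/\{r^p-r:r\in\FF\}$. In characteristic $2$, the involutions with four-dimensional fixed subalgebra are classified by ternary symmetric bilinear forms (Theorem \ref{th:involutions}).

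Sections \ref{se:cayley} and \ref{se:split} collect the facts needed on Cayley algebras and on the split group. Sections \ref{se:type2} and \ref{se:type4} treat types $2$ and $4$, and Sections \ref{se:involutions} and \ref{se:unipotent} the unipotent elements. The centralizers are computed in Section \ref{se:centralizers}. Section \ref{se:real} applies the classification to find all elements conjugate to their inverses.

\smallskip

Throughout, $p\geq0$ is the characteristic of $\FF$ and $\Fbar$ is an algebraic closure. Algebraic groups are affine group schemes of finite type, written in boldface, and stabilizers and centralizers are scheme-theoretic (see \cite[Chapter VI]{KMRT}). For an automorphism $\tau$ we always write $\delta=\tau-\id$ and $\Fix(\tau)=\ker\delta$.

\section{Cayley algebras}\label{se:cayley}

Let $\cC$ be a Cayley algebra, with norm $n$, polar form $n(x,y)$, trace $t(x)=n(x,1)$ and conjugation $\bar x=t(x)-x$. Then $x^2-t(x)x+n(x)=0$, and $\FF[x]$ is quadratic \'etale if and only if $t(x)^2\ne4n(x)$. The following facts can be found in \cite[Chapter 1]{SV}.
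\begin{itemize}
\item Two Cayley algebras are isomorphic if and only if their norms are isometric. Only one of them, the \emph{split} one, has isotropic norm.
\item (Extension theorem.) Every isomorphism between quadratic \'etale subalgebras, or quaternion subalgebras, of $\cC$ extends to an automorphism of $\cC$.
\end{itemize}

\begin{df}
A \emph{pair} $(\cC,\tau)$ consists of a Cayley algebra and one of its automorphisms. An isomorphism $(\cC,\tau)\to(\cC',\tau')$ is an algebra isomorphism $\varphi$ with $\varphi\tau=\tau'\varphi$.
\end{df}

The conjugacy classes in $\Aut(\cC)$ are thus the isomorphism classes of those pairs whose norm is isometric to the norm of $\cC$. Two constructions will be used to describe pairs.

\smallskip

Let $\cK$ be a quadratic \'etale subalgebra of $\cC$. Then $\cW=\cK^\perp$ is a free left $\cK$-module of rank $3$. For $x,y,z\in\cW$ write
\[
xy=-\sigma(x,y)+x\times y\in\cK\oplus\cW,\qquad \Phi(x,y,z)=\sigma(x,y\times z).
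\]
The form $\sigma$ is nondegenerate hermitian, $\cK$-linear in the first variable, with $\sigma(x,x)=n(x)$ and $t(\sigma(x,y))=n(x,y)$. The form $\Phi$ is $\cK$-trilinear and alternating, and
\begin{equation}\label{eq:det}
n\bigl(\Phi(x_1,x_2,x_3)\bigr)=\det\bigl(\sigma(x_i,x_j)\bigr).
\end{equation}
Conversely, any $(\cW,\sigma,\Phi)$ with these properties makes $\cK\oplus\cW$ a Cayley algebra. The isomorphisms \emph{over $\cK$} (those which are the identity on $\cK$) correspond to the $\cK$-linear bijections that preserve $\sigma$ and $\Phi$. In particular the elementwise stabilizer of $\cK$ is $\SU(\cW,\sigma)$. The isomorphisms that induce the conjugation of $\cK$ correspond to the semilinear bijections that take $\sigma$ and $\Phi$ to their conjugates. See \cite{Jac}, and \cite[\S5]{Eld} for arbitrary characteristic.

\smallskip

For a quaternion algebra $\cQ$ and $\mu\in\FF^\times$, let $\cC(\cQ,\mu)=\cQ\oplus\cQ u$ be the Cayley--Dickson double:
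\[
(x+yu)(x'+y'u)=(xx'+\mu\,\overline{y'}\,y)+(y'x+y\,\overline{x'})u.
\]
Its norm is $n(x)-\mu n(y)$, and every Cayley algebra containing $\cQ$ has this form. The isomorphisms $\cC(\cQ,\mu)\to\cC(\cQ,\mu')$ that take $\cQ$ to $\cQ$ are the maps
\begin{equation}\label{eq:psi}
\psi_{c,d}:x+yu\mapsto dxd^{-1}+(cyd^{-1})u,\qquad c,d\in\cQ^\times,\quad \mu'n(c)=\mu\, n(d).
\end{equation}
Indeed, these maps are multiplicative. Conversely, such an isomorphism is inner on $\cQ$ and takes $u$ to an element of $\cQ u$ of the same norm. The couple $(c,d)$ is unique up to a common scalar. The stabilizer of $\cQ$ is the quotient by $\bG_m$ of the group of couples $(c,d)$ with $n(c)=n(d)$ (see \cite[\S2.1]{SV} and \cite[Lemma 5.5]{Eld}).

\section{The split Cayley algebra and its automorphisms}\label{se:split}

Let $\cC$ be split, with the canonical basis $\{e_1,e_2,u_1,u_2,u_3,v_1,v_2,v_3\}$ of \cite[\S2]{Eld}, and let $\bG$ be its automorphism group. The subgroup fixing the idempotents $e_1,e_2$ is $\SL_3$, which acts naturally on the span of the $u_i$ and dually on the span of the $v_i$. Its diagonal subgroup $\bT$ is a maximal torus of $\bG$. There are simple roots $\alpha$ (short) and $\beta$ (long), which form a basis of the character group, such that
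\[
u_1,\ u_2,\ v_3\quad\text{have weights}\quad \alpha,\ \alpha+\beta,\ 2\alpha+\beta,
\]
while $v_1,v_2,u_3$ have the opposite weights and $e_1,e_2$ have weight $0$. Let $\bB=\bT\bU$ be the corresponding Borel subgroup and $x_\gamma:\bG_a\to\bU_\gamma$ the root homomorphisms.

For $\gamma$ long, $x_\gamma(r)$ is an elementary matrix in $\SL_3$. For $\gamma$ short, $x_\gamma(r)=\psi_{1,1\pm rv}$, where $v$ is the basis vector of weight $\gamma$ and $\cQ\cong M_2(\FF)$ is the sum of the weight spaces for $0,\pm\gamma$ (see \cite[\S3 and Remark 5.6]{Eld}). In both cases:
\begin{equation}\label{eq:weights}
\parbox{0.84\textwidth}{if $\chi\neq0$ and $\chi+\gamma$ are weights of $\cC$, the coefficient of $r$ in $x_\gamma(r)$ is nonzero on the weight space of $\chi$.}
\end{equation}

The maximal parabolic subgroups containing $\bB$ are $\bP_\alpha=\bL_\alpha\ltimes\bH$ and $\bP_\beta=\bL_\beta\ltimes\bM$. Here $\bL_\gamma$ is generated by $\bT$ and $\bU_{\pm\gamma}$, and its derived subgroup is $\bS_\gamma\cong\SL_2$. With $\Pi=\FF u_2+\FF v_3$, restriction gives isomorphisms $\bL_\alpha\cong\GL(\Pi)$ and $\bL_\beta\cong\GL(\FF u_1+\FF u_2)$.

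We need some consequences of the Chevalley commutator relations \cite{SteLN}. For
\[
h=x_\beta(c_0)x_{\alpha+\beta}(c_1)x_{2\alpha+\beta}(c_2)x_{3\alpha+\beta}(c_3)x_{3\alpha+2\beta}(c_4)\in\bH
\]
put $c(h)=(c_0,c_1,c_2,c_3)$. Then $c$ is a homomorphism, and its kernel $\bU_{3\alpha+2\beta}$ is centralized by $\bS_\alpha\bH$. For a suitable choice of signs in the $x_\gamma$,
\begin{gather}
[h,h']=x_{3\alpha+2\beta}\bigl(\pm(c_0c_3'-c_3c_0')\pm3(c_1c_2'-c_2c_1')\bigr),\label{eq:H}\\
c\bigl(x_\alpha(r)\,h\,x_\alpha(-r)\bigr)=A_r\,c(h),\label{eq:Ar}
\end{gather}
where
\[
A_r(c_0,c_1,c_2,c_3)=(c_0,\ c_1+rc_0,\ c_2+2rc_1+r^2c_0,\ c_3+3rc_2+3r^2c_1+r^3c_0).
\]
The subgroups $\bY=\bU_{3\alpha+\beta}\bU_{3\alpha+2\beta}$ and $\bV=\bU_{2\alpha+\beta}\bY$ are commutative and normal in $\bP_\beta$, and $\bY$ is central in $\bM$. The group $\bS_\beta$ centralizes $\bU_{2\alpha+\beta}$, and it acts on $\bY$ and on $\bM/\bV$ as on its natural module. Finally,
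\begin{equation}\label{eq:V}
\begin{split}
[x_\alpha(r),x_{2\alpha+\beta}(1)]&=x_{3\alpha+\beta}(\pm3r),\\
[x_{\alpha+\beta}(r),x_{2\alpha+\beta}(1)]&=x_{3\alpha+2\beta}(\pm3r).
\end{split}
\end{equation}
Recall also that every nonzero element of $\cC$ of square zero is conjugate to $v_3$ under $\bG(\FF)$ \cite[Lemma 2.4]{Eld}.

\begin{lemma}\label{le:parabolic}
The stabilizers of $\FF v_3$ and $\Pi$ are $\bP_\beta$ and $\bP_\alpha$, respectively. A unipotent automorphism that fixes a nonzero element of square zero is conjugate to an element of $\bU(\FF)$.
\end{lemma}
\begin{proof}
The weights show that each stabilizer contains the parabolic subgroup in question. By maximality they have the same $\Fbar$-points. The Lie algebra of the stabilizer is $\bT$-invariant, and by \eqref{eq:weights} it contains no further root space. So the stabilizer is smooth, and equality holds.

For the last assertion we may assume that $v_3$ is fixed. The automorphism then lies in $\bP_\beta(\FF)$, and its unipotent image in $\bL_\beta(\FF)\cong\GL_2(\FF)$ is conjugate to an element of $\bU_\beta(\FF)$.
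\end{proof}

From now on $\cC$ is again any Cayley algebra. The subalgebra $\cD(\tau)$ in the next result goes back to Wonenburger \cite{Won}.

\begin{lemma}\label{le:fitting}
Let $\tau\in\Aut(\cC)$.
\begin{enumerate}
\item $\delta(\cC)=\Fix(\tau)^\perp$, and every element of $\Fix(\tau)\cap\delta^2(\cC)$ has square zero.
\item $\cD(\tau)=\ker\delta^8$ is a composition subalgebra of dimension $2$, $4$ or $8$. If the dimension is $2$, then $\cD(\tau)=\Fix(\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\tau$ is an isometry, $\delta(\cC)=\Fix(\tau)^\perp$ and $n(\delta x)=-n(x,\delta x)$. If $y=\delta^2x$ is fixed, then $t(y)=n(y,1)=0$ and $n(y)=-n(\delta x,y)=0$.

For (2) we may assume $\FF=\Fbar$, and that the semisimple part $\tau_s$ lies in $\bT$. Then $\cD(\tau)=\Fix(\tau_s)$ is spanned by $e_1,e_2$ and none, one or three of the couples $u_i,v_i$. Moreover, the closed condition $\dim\Fix(\tau)\geq2$ holds for the semisimple elements, which are dense in $\bG$. Hence it always holds.
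\end{proof}

\begin{df}
The \emph{type} of $\tau$ is $\dim\cD(\tau)$.
\end{df}

\section{Elements of type $2$}\label{se:type2}

Suppose that $\tau$ fixes elementwise a quadratic \'etale subalgebra $\cK$. It acts on $\cW=\cK^\perp$ as an element of $\SU(\cW,\sigma)$, so its characteristic polynomial over $\cK$ is
\[
f_s=X^3-sX^2+\bar sX-1,
\]
where $s\in\cK$ is its trace. As $f_s(1)=\bar s-s$, the automorphism has type $2$ if and only if $s\notin\FF$.

Let $m\in\{1,2,3\}$ be the degree of the minimal polynomial of $\tau|_\cW$ over $\cK$. If $\cK=\FF\times\FF$, then $\tau$ acts by contragredient maps on the two components of $\cW$, so $m$ is still well defined. Ranks are then understood componentwise. A vector $v\in\cW$ is \emph{unimodular} if $\cK v$ is free of rank one.

The case $m=3$ is handled by the classical method for isometries (see \cite{Wall,Milnor}). When $f_s$ is separable, this is also how maximal tori are described in \cite{ST1,BGL,Fiori,Hooda}. An explicit linear form takes the place of the trace below, so that separability is not needed.

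\begin{example}\label{ex:cyclic}
Let $s\in\cK\setminus\FF$, or $s=3$. Put $\cE=\cK[X]/(f_s)$, let $\xi$ be the class of $X$, and let $N:\cE\to\cK$ be the norm, so that $N(\xi)=1$. The conjugation of $\cK$ extends to an involution of $\cE$ with $\bar\xi=\xi^{-1}$. Let $\cL$ be its fixed subalgebra.

If $s\notin\FF$, put $\theta=s-\bar s$ and $a_0=\theta^2\in\FF^\times$. If $s=3$, choose $\theta\in\cK$ with $t(\theta)=1$ and put $a_0=1$. Define a $\cK$-linear form $\ell$ on $\cE$ by
\[
\ell(1)=0,\qquad\ell(\xi)=\theta,\qquad\ell(\xi^{-1})=\bar\theta.
\]
Then $\ell(\bar e)=\overline{\ell(e)}$, and $\ell(\xi^2)=s\theta+\bar\theta$ because $\xi^2=s\xi-\bar s+\xi^{-1}$. In the basis $1,\xi,\xi^2$, the hermitian form $\ell(e\,\overline{e'})$ has determinant $t\bigl(\bar\theta^2(s\theta+\bar\theta)\bigr)$. This equals $\theta^3(s-\bar s)$ in the first case and $2n(\theta)+t(\theta^2)$ in the second. In both cases it is $a_0^2\neq0$.

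Let $(b,k)\in\cL^\times\times\cK^\times$ satisfy $N(b)=n(k)$. On a free $\cE$-module $\cW=\cE w$ define
\[
\sigma(ew,e'w)=\ell(be\,\overline{e'}),\qquad\Phi(w,\xi w,\xi^2w)=ka_0.
\]
Then \eqref{eq:det} holds. So $\cK\oplus\cW$ is a Cayley algebra, with norm $x+ew\mapsto n(x)+\ell(be\bar e)$, and multiplication by $\xi$ on $\cW$ defines an automorphism over $\cK$. Denote this pair by $P(\cK,s;b,k)$, and put
\[
\Gamma(\cK,s)=\frac{\{(b,k)\in\cL^\times\times\cK^\times:N(b)=n(k)\}}{\{(e\bar e,N(e)):e\in\cE^\times\}}.
\]
\end{example}

\begin{lemma}\label{le:cyclic}
Let $s\in\cK\setminus\FF$, or $s=3$. If $\tau$ fixes $\cK$ elementwise, has trace $s$ on $\cW$, and $m=3$, then $(\cC,\tau)$ is isomorphic over $\cK$ to some $P(\cK,s;b,k)$. Two of these pairs are isomorphic over $\cK$ if and only if their couples $(b,k)$ have the same class in $\Gamma(\cK,s)$.
\end{lemma}
\begin{proof}
With $\xi$ acting as $\tau$, the $\cE$-module $\cW$ is free of rank one. Choose a generator $w$. Since $\ell(e\,\overline{e'})$ is nondegenerate, there is a unique $b\in\cE$ with $\sigma(ew,w)=\ell(be)$ for all $e$. The adjoint of $e'$ is $\overline{e'}$, so $\sigma(ew,e'w)=\ell(be\,\overline{e'})$. As $\sigma$ is hermitian and nondegenerate, $b\in\cL^\times$. Define $k$ by $\Phi(w,\xi w,\xi^2w)=ka_0$. Then \eqref{eq:det} says that $N(b)=n(k)$.

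The other generators are the $ew$ with $e\in\cE^\times$, and passing from $w$ to $ew$ multiplies $(b,k)$ by $(e\bar e,N(e))$. Isomorphisms of pairs over $\cK$ are $\cE$-linear, so the second assertion follows.
\end{proof}

\begin{theorem}\label{th:type2}
Let $\tau\in\Aut(\cC)$ have type $2$, and let $\cK=\Fix(\tau)$. The isomorphism class of $(\cK,s)$ and the integer $m$ are conjugacy invariants, and the classes are as follows.
\begin{enumerate}
\item $m=1$. Then $p\ne3$, and $\tau|_\cW=z\,\id$ for some $z\in\cK\setminus\FF$ with $z^2+z+1=0$. For $p\neq3$ there is one such class if $\FF[X]/(X^2+X+1)$ embeds in $\cC$, and none otherwise.

\item $m=2$. These are the automorphisms given on $\cW$ by
\[
\tau(x)=z\bigl(x+\lambda\sigma(x,v)v\bigr),
\]
where $z\in\cK\setminus\FF$ has norm $1$, $\lambda\in\cK^\times$, $v$ is unimodular, and
\begin{equation}\label{eq:lambda}
\lambda\,n(v)=z^{-3}-1,\qquad\bar\lambda=-z^3\lambda.
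\end{equation}
The isomorphism class of $\bigl(\cK,z,\lambda\,n(\cK^\times)\bigr)$ is a complete invariant in $\Aut(\cC)$.

For given $(\cK,z)$ with $z^3\neq1$, the classes correspond to the isomorphism classes of the quaternion subalgebras of $\cC$ containing $\cK$. If $z^3=1$, they exist only for $\cC$ split, and then they correspond to the elements of $\FF^\times/n(\cK^\times)$.

\item $m=3$. For given $(\cK,s)$, the pairs $P(\cK,s;b,k)$ give a bijection between $\Gamma(\cK,s)$ and the isomorphism classes of pairs with these invariants. The classes in $\Aut(\cC)$ are those for which $n(x)+\ell(be\bar e)$ is isometric to the norm of $\cC$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{le:fitting}, $\cK$ is quadratic \'etale, and $\cK=\FF[s]$. An isomorphism of pairs takes $\cK$ to $\cK'$ and $s$ to $s'$. So once $(\cK,s)$ is fixed, all isomorphisms are over $\cK$, and (3) is Lemma \ref{le:cyclic}.

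If $m=1$, then $\tau|_\cW=z\,\id$ with $n(z)=1=z^3$ and $s=3z\notin\FF$. Hence $p\neq3$ and $z\notin\FF$, and $z^2=\bar z$ gives $t(z)=-1$. Any such $z$ defines an automorphism. Uniqueness follows from the extension theorem.

Let $m=2$. The invariant factors of $\tau|_\cW$ have degrees $1$ and $2$, so there is a unique $z\in\cK$ such that $\tau-z$ has rank one on $\cW$, and $z$ is invertible. The adjoint $\tau^{-1}-\bar z$ has rank one too, whence $z=\bar z^{-1}$. Now $f_s(1)=(1-z)^2(1-z^{-2})$, and this is invertible if and only if $z-\bar z$ is, that is, if and only if $z\notin\FF$.

The isometry $z^{-1}\tau$ differs from the identity by a map of rank one. If its image is $\cK v$, its kernel is $\{x:\sigma(x,v)=0\}$, so it is $x\mapsto\lambda\sigma(x,v)v$ for some $\lambda\in\cK^\times$. A map of the stated form is an isometry of determinant $1$ exactly when
\[
\lambda+\bar\lambda+\lambda\bar\lambda\,n(v)=0\quad\text{and}\quad 1+\lambda\,n(v)=z^{-3},
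\]
which is \eqref{eq:lambda}. Rescaling $v$ changes $\lambda$ by an arbitrary element of $n(\cK^\times)$.

Suppose that $\tau,\tau'\in\Aut(\cC)$ have the same invariant. By the extension theorem we may assume that they share $\cK$, $z$ and $\lambda$, and then $n(v)=n(v')$. Some isometry of $\sigma$ takes $v$ to $v'$. This is Witt's theorem if $\cK$ is a field. Otherwise it is the transitivity of $\GL_3(\FF)$ on the couples formed by a nonzero vector and a nonzero linear form with a given pairing. The orthogonal of $\cK v$ has dimension $4$ in the nondegenerate six-dimensional quadratic space $\cW$, so it contains a vector $y$ with $n(y)\ne0$. Composing with an isometry that scales $y$ and fixes $(\cK y)^\perp$, we make the determinant $1$. Thus $\tau$ and $\tau'$ are conjugate.

If $z^3\neq1$, then $z^3-1$ is invertible, since $n(z^3)=1$. The solutions of \eqref{eq:lambda} are then the couples with $n(v)\neq0$ and $\lambda=(z^{-3}-1)/n(v)$. The class of $n(v)$ modulo $n(\cK^\times)$ is equivalent to the isomorphism class of the quaternion algebra $\cK\oplus\cK v$. If $z^3=1$, the conditions are $n(v)=0$ and $\lambda\in\FF^\times(z-\bar z)$. An isotropic unimodular vector exists if and only if $\cC$ is split.
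\end{proof}

\begin{example}
Let $\cK=\FF\times\FF$ and $s=(s_1,s_2)$ with $s_1\neq s_2$. Then $\cE\cong A\times A$ with the exchange involution, where $A=\FF[X]/(X^3-s_1X^2+s_2X-1)$. Hence $\Gamma(\cK,s)\cong\FF^\times/N_{A/\FF}(A^\times)$.
\end{example}

\section{Elements of type $4$}\label{se:type4}

Let $\cQ$ be a quaternion algebra. Two nonscalar elements of $\cQ$ are conjugate if and only if they have the same trace and norm. For $x\in\cQ$, let $\Lambda_x$ be the group of norms of the invertible elements that commute with $x$. Thus $\Lambda_x=n(\cQ^\times)$ if $x\in\FF$, and $\Lambda_x=n(\FF[x]^\times)$ otherwise. Call $(a,b)\in\cQ^\times\times\cQ^\times$ \emph{admissible} if
\[
n(a)=n(b),\qquad t(b)^2=4n(b),\qquad t(a)-t(b)=1.
\]

\begin{theorem}\label{th:type4}
Up to isomorphism, the pairs of type $4$ are the pairs $\bigl(\cC(\cQ,\mu),\psi_{a,b}\bigr)$ with $(a,b)$ admissible. The isomorphism class of $\cQ$ and the conjugacy classes of $a$ and of $b$ are invariants. Once representatives $\cQ,a,b$ are fixed, the isomorphism classes of pairs with these invariants correspond bijectively, through $\mu$, to the elements of $\FF^\times/\Lambda_a\Lambda_b$.
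\end{theorem}
\begin{proof}
If $\cD(\tau)=\cQ$, then $\cC=\cC(\cQ,\mu)$ and $\tau=\psi_{a,b}$ with $n(a)=n(b)$. Let $a_1,a_2$ and $b_1,b_2$ be the eigenvalues of $a$ and $b$ in $\Fbar$. The eigenvalues of $\psi_{a,b}$ are the $b_i/b_j$ on $\cQ$ and the $a_i/b_j$ on $\cQ u$. Since $a_1a_2=b_1b_2$, we have $\cD(\psi_{a,b})=\cQ$ if and only if $b_1=b_2$ and $t(a)\neq t(b)$. In that case exactly one scalar multiple of $(a,b)$ is admissible.

An isomorphism of pairs preserves $\cD(\tau)$. After identifying the quaternion algebras, it is therefore a map $\psi_{c,d}$ as in \eqref{eq:psi}. This map transforms $(a,b,\mu)$ into
\[
\bigl(cac^{-1},\ dbd^{-1},\ \mu\,n(d)/n(c)\bigr),
\]
and the new couple is again admissible. All the assertions follow.
\end{proof}

\begin{corollary}\label{co:type4}
The classes of type $4$ in $\Aut(\cC)$ form three families.
\begin{enumerate}
\item If $b$ is scalar, there is one class for each isomorphism class of quaternion subalgebras $\cQ$ of $\cC$ and each $\cQ^\times$-conjugacy class of elements of norm $1$ and trace $\neq2$.
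\item If $b$ is not scalar and $n(b)$ is a square (as it always is for $p\ne2$), then $\cC$ is split. There is one class for each conjugacy class of $\SL_2(\FF)$ of trace $\neq2$.
\item If $p=2$ and $\nu=n(b)$ is not a square, then $a^2+a+\nu=0=b^2+\nu$. There is one class for each nonsquare $\nu$, each isomorphism class of quaternion algebras $\cQ$ containing such elements $a,b$, and each $\mu\in\FF^\times/\Lambda_a\Lambda_b$ with $\cC(\cQ,\mu)\cong\cC$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1) rescale $(a,b)$ so that $b=1$. By the extension theorem and \eqref{eq:psi}, $\cC$ and $\cQ$ determine $\mu$ modulo $n(\cQ^\times)=\Lambda_b$. In (2) the eigenvalue of $b$ lies in $\FF$, and we rescale so that $b$ is unipotent. Then $\cQ=M_2(\FF)$, and we may fix $b$ and take $\mu=1$. What remains is conjugation of $a$ by the elements $c$ with $n(c)\in\Lambda_b=(\FF^\times)^2$, which amounts to conjugation in $\SL_2(\FF)$. Item (3) restates the theorem.
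\end{proof}

In (3) the unipotent part of $\tau$ acts on $\cQ u$ by $yu\mapsto(\sqrt\nu\,yb^{-1})u$, so it is not defined over $\FF$.

\section{Involutions in $G_2$, $\charac\FF=2$}\label{se:involutions}

In this section $p=2$. The involutions with $\dim\Fix(\tau)=4$ are those of type II in \cite{HS}, where they are studied through their fixed subalgebras. A complete invariant will be obtained here from the Wall form \cite{Wall}. See also \cite{GP} for inseparable subfields of Cayley algebras and their relation with Pfister forms.

\begin{example}\label{ex:iota}
Let $\frb$ be a symmetric bilinear form on a three-dimensional space $\cB_0$, with determinant $1$ in some basis, and let $\cK$ be a quadratic \'etale algebra. Extend $\frb$ to a hermitian form $\sigma$ on $\cW=\cK\otimes\cB_0$, and let $\Phi$ take the value $1$ on that basis. As $p=2$, $\Phi$ does not depend on the choice of such a basis. The norm of the Cayley algebra $\cK\oplus\cW$ is $(\langle1\rangle\perp\frb)\otimes n_\cK$. The conjugation of $\cK$, acting on both summands, is an involutive automorphism $\iota_{\cK,\frb}$ with fixed subalgebra $\FF\oplus\cB_0$.
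\end{example}

\begin{theorem}\label{th:involutions}
Let $p=2$. The conjugacy classes of involutions $\tau\in\Aut(\cC)$ with $\dim\Fix(\tau)=4$ correspond bijectively, through $\iota_{\cK,\frb}$, to the isometry classes of the three-dimensional symmetric bilinear forms $\frb$ of determinant $1$ such that $n\cong(\langle1\rangle\perp\frb)\otimes n_\cK$ for some $\cK$. In particular, the class does not depend on $\cK$.
\end{theorem}
\begin{proof}
Since $\delta^2=0$, the subalgebra $\cB=\Fix(\tau)$ satisfies $\cB=\delta(\cC)=\cB^\perp$.

\smallskip
\noindent\textbf{(i)}\quad Take any $u$ with $\delta u=1$. From $n(u+1)=n(u)$ we get $t(u)=1$. So $\cK=\FF[u]$ is \'etale and $\tau$ induces its conjugation. By Galois descent, $\cW=\cK\otimes\cB_0$ with $\cB_0=\cW\cap\cB$. The forms $\sigma$ and $\Phi$ take values in $\FF$ on $\cB_0$, and by \eqref{eq:det} the restriction $\frb$ of $\sigma$ has determinant $1$ in any basis on which $\Phi=1$. Hence $\tau=\iota_{\cK,\frb}$.

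\smallskip
\noindent\textbf{(ii)}\quad The Wall form $\omega(\delta x,y)=n(x,y)$ is a well defined bilinear form on $\cB$, which depends only on $\tau$. For $y\in\cB$ we have $\delta(uy)=y$, so $\omega(y,y')=n(uy,y')$. Therefore $\cB_0=\{y\in\cB:\omega(1,y)=0\}$, and for $y,y'\in\cB_0$,
\[
\omega(y,y')=t\bigl(u\,\sigma(y,y')\bigr)=\frb(y,y').
\]
So $(\cB_0,\frb)$ does not depend on $u$, and its isometry class is a conjugacy invariant.

\smallskip
\noindent\textbf{(iii)}\quad Let $\tau'\in\Aut(\cC)$ be another such involution, with data $\cB',u',\cB_0',\frb'$, and suppose that $\frb'\cong\frb$. Extend an isometry $\cB_0'\to\cB_0$ by $1\mapsto1$ to a linear map $j:\cB'\to\cB$. It preserves $n$, and $n(u,j(y))=n(u',y)$ for all $y\in\cB'$.

Witt's extension theorem holds for arbitrary subspaces of a quadratic space with nondegenerate polar form \cite[Theorem 8.3]{EKM}. So $j$ extends to an isometry of $(\cC,n)$. Put $u''=j(u')$. Then $u''-u\in\cB^\perp=\cB$, so $\delta u''=1$. Also $n(u'')=n(u')$, so $\FF[u'']\cong\FF[u']$. Step \textbf{(i)}, applied to $(\tau,u'')$ and to $(\tau',u')$, shows that $\tau$ and $\tau'$ are conjugate.

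Finally, every $\frb$ as in the statement occurs, by Example \ref{ex:iota}.
\end{proof}

\begin{example}
If $\cC$ is split, every $\frb$ of determinant $1$ occurs: take $\cK=\FF\times\FF$. Over the rational function field $\FF=\FF_2(\lambda,\mu)$, the forms $\langle\lambda,\mu,\lambda\mu\rangle$ and $\langle\lambda+1,\mu,(\lambda+1)\mu\rangle$ are not isometric, since the first does not represent $\lambda+1$. They give nonconjugate involutions whose fixed subalgebras are both isomorphic to $\FF(\sqrt\lambda,\sqrt\mu)$.
\end{example}

\section{Unipotent elements in $G_2$}\label{se:unipotent}

For a quadratic \'etale algebra $\cK$ and $a\in\cK$ of norm $1$, let $\tau_{\cK,a}$ be the automorphism in the pair $P(\cK,3;1,a)$. The underlying algebra is split, since $n(w)=\ell(1)=0$. For $p=3$ and $\theta=-1$ this is the automorphism in \cite[Example 6.6]{Eld}. The next result extends the conjugacy criterion of \cite[Theorem 6.7]{Eld} to all characteristics. The cubic form in its proof plays the role of the semilinear map used there.

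\begin{proposition}\label{pr:subregular}
Let $\tau\in\Aut(\cC)$ be unipotent, with $\delta^2\neq0$, and suppose that it fixes elementwise a quadratic \'etale subalgebra $\cK$. Then $\cC$ is split and $\tau$ is conjugate to some $\tau_{\cK,a}$. Moreover, $\tau_{\cK,a}$ and $\tau_{\cK',a'}$ are conjugate if and only if $\varphi(a)=c^3a'$ for some isomorphism $\varphi:\cK\to\cK'$ and some $c\in\cK'$ of norm $1$.
\end{proposition}

The class of $(\cK,a)$ for this equivalence relation is denoted by $[\cK,a]$, as in \cite{Eld}.

\begin{proof}
\textbf{(i)}\quad Here $s=3$ and $m=3$, so Lemma \ref{le:cyclic} attaches to $\tau$ a class $(b,k)$. We have $\cE=\cK\oplus\frm$, where $\frm=(\xi-1)\cE$ is nilpotent and stable under the involution. Write $b=b_0(1+y)$ with $b_0\in\FF^\times$ and $y\in\frm^i\cap\cL$, $i\geq1$. For $e=1-\theta y$ we get $e\bar e\,b\in b_0(1+\frm^{2i})$. Repeating this, we may assume $b\in\FF^\times$. Then $b^3=n(k)$, and $e=b/k$ satisfies $e\bar e\,b=1$. So the class contains a couple $(1,a)$.

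\smallskip
\noindent\textbf{(ii)}\quad Let $\tau=\tau_{\cK,a}$. Then $\ker\delta^2=\cK\oplus\delta(\cW)$, and $k\mapsto kw$ identifies $\cK$ with $\cC/\ker\delta^2$. Let $x=x_0+x_1$ with $x_0\in\cK$ and $x_1\in kw+\delta(\cW)$. Then $\delta x\in k\delta w+\delta^2(\cW)$ and $\delta^2x=k\delta^2w$. We have $\sigma(\delta\cW,\delta^2\cW)=0$, because $\delta^2(\cW)$ is fixed by $\tau$, and $n(\delta w)=\ell(2-\xi-\xi^{-1})=-1$. Therefore
\begin{equation}\label{eq:forms}
n(\delta x)=-n(k),\qquad\Phi(x_1,\delta x,\delta^2x)=ak^3,\qquad n\bigl(x,(\delta x)(\delta^2x)\bigr)=t(ak^3).
\end{equation}
By the first two formulas, the set $\{ak^3:n(k)=1\}$ depends only on $(\cC,\cK,\tau)$, and not on $\theta$. Conversely, it determines the pair over $\cK$. Indeed, \textbf{(i)} applies with any fixed $\theta$, and $(1,a)$ and $(1,ak^3)$ have the same class when $n(k)=1$. So the stated condition is sufficient.

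\smallskip
\noindent\textbf{(iii)}\quad The left hand sides of the first and last formulas in \eqref{eq:forms} do not involve $\cK$, and the formulas remain valid over $\Fbar$. So an isomorphism of pairs induces an $\FF$-linear isometry $\psi:\cK\to\cK'$ with $t(a'\psi(k)^3)=t(ak^3)$ for all $k\in\cK\otimes\Fbar$. The element $c=\psi(1)$ has norm $1$, and $\varphi=c^{-1}\psi$ is an isometry that fixes $1$, hence an algebra isomorphism. Then $t\bigl((c^3a'-\varphi(a))k^3\bigr)=0$ for all $k\in\cK'\otimes\Fbar$. Every element of this algebra is a cube, so $\varphi(a)=c^3a'$.
\end{proof}

Two known facts over $\Fbar$ will be used.
\begin{itemize}
\item There are exactly four conjugacy classes of unipotent elements $\ne\id$ in $\bG(\Fbar)$ if $p\neq3$, and five if $p=3$ (\cite{Stuhler}, \cite[Table 22.1.5]{LS}).
\item One of them consists of the \emph{regular} unipotent elements, that is, those contained in a unique Borel subgroup. An element of $\bU(\Fbar)$ is regular if and only if its $\alpha$- and $\beta$-coordinates are both nonzero \cite[\S3]{SteReg}.
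\end{itemize}
For $p=2,3$ write $\wp(\FF)=\{r^p-r:r\in\FF\}$.

\begin{theorem}\label{th:unipotent}
Let $\tau\neq\id$ be a unipotent automorphism of a Cayley algebra $\cC$. Either $p=2$ and $\tau$ is one of the involutions in Theorem \ref{th:involutions}, or $\cC$ is split and $\tau$ is conjugate to exactly one of the following elements:
\begin{enumerate}
\item $g_1=x_{3\alpha+2\beta}(1)$;
\item $g_2=x_{2\alpha+\beta}(1)$, if $p\neq2$;
\item $g_3=g_1g_2$, if $p=3$;
\item $\tau_{\cK,a}$, one for each class $[\cK,a]$;
\item $\rho_0=x_\beta(1)x_\alpha(1)$ if $p\neq2,3$, and
\[
\rho_\lambda=x_\beta(1)\,x_{p\alpha+\beta}(\lambda)\,x_\alpha(1),\quad\text{one for each $\lambda\in\FF/\wp(\FF)$, if $p=2,3$.}
\]
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{(i)}\quad We first fix representatives over $\Fbar$. Let $g_4=x_\beta(1)x_{3\alpha+\beta}(1)$, which is a single Jordan block in $\SL_3$, and let $g_5=x_\beta(1)x_\alpha(1)$. Among $g_1,\dots,g_5$, only $g_5$ is regular.

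For $g_1$ we have $\delta(\cC)=\Pi$ and $\delta^2=0$. For $g_4$ we have $\delta^2(\cC)=\Pi$. For $g_2=\psi_{1,1+v}$, with $v=\pm v_3$,
\[
\delta(x+yu)=vx-xv-vxv-(yv)u,\qquad\delta^2(x+yu)=-2vxv.
\]
So $\delta$ has rank $4$, and $\delta^2(\cC)=\FF v_3$ unless $p=2$, when $\delta^2=0$.

The coefficient of $\alpha$ in a weight of $\cC$ lies between $-2$ and $2$. It is raised by $3$ under $g_1-\id$, and by at least $2$ under $g_2-\id$. Hence $(g_3-\id)^2=(g_2-\id)^2$. If $p=3$, an element conjugating $g_2$ to $g_3$ would thus stabilize $\Fbar v_3$ and lie in $\bP_\beta$. This is impossible, since $\bP_\beta$ normalizes $\bU_{2\alpha+\beta}$ by \eqref{eq:V}.

So $g_1,g_2,g_4,g_5$, together with $g_3$ if $p=3$, are pairwise nonconjugate. By the count above, $\tau$ is conjugate over $\Fbar$ to exactly one of them, say $g_i$. If $i=2$ and $p=2$, then Theorem \ref{th:involutions} applies.

\smallskip
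\noindent\textbf{(ii)}\quad Consider the remaining cases with $i\leq3$. Let $I(\tau)$ be the last nonzero subspace among the $\delta^j(\cC)$. As $I(g_i)$ is $\Pi$ or $\FF v_3$, all elements of $I(\tau)$ have square zero. So $\cC$ is split, and we may assume $v_3\in I(\tau)$.

Write $\tau=\varphi g_i\varphi^{-1}$ with $\varphi\in\bG(\Fbar)$. We may assume that $\varphi$ stabilizes $\Fbar v_3$. For $i=2,3$ this is automatic, and for $i=1$ we use that $\bS_\alpha$ centralizes $g_1$ and is transitive on the lines of $\Pi$. Then $\varphi\in\bP_\beta(\Fbar)$, so $\tau\in\bV(\Fbar)\cap\bG(\FF)=\bV(\FF)$.

Thus $\tau=x_{2\alpha+\beta}(r)y$ with $y\in\bY(\FF)$. Conjugation by $\bT(\FF)$ gives $r\in\{0,1\}$, and then conjugation by $\bS_\beta(\FF)$ gives $y\in\{1,g_1\}$. If $p\neq3$, then $g_2g_1$ is conjugate to $g_2$ by \eqref{eq:V}. Hence $\tau$ is conjugate to $g_i$ over $\FF$.

\smallskip
\noindent\textbf{(iii)}\quad Let $i=4$. The quadratic form $t(x)^2-4n(x)$ is nonzero on $\Fix(g_4)$, which contains $e_1$. So it is nonzero on $\Fix(\tau)$, and $\tau$ fixes elementwise a quadratic \'etale subalgebra. Proposition \ref{pr:subregular} applies. Conversely, every $\tau_{\cK,a}$ is conjugate to $g_4$ over $\Fbar$.

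\smallskip
\noindent\textbf{(iv)}\quad Let $i=5$. By \eqref{eq:weights}, $(g_5-\id)^2u_1\neq0$, so $I(\tau)\subseteq\Fix(\tau)\cap\delta^2(\cC)$. By Lemmas \ref{le:fitting} and \ref{le:parabolic}, $\cC$ is split and we may assume $\tau\in\bU(\FF)$. After conjugation by $\bT(\FF)$,
\[
\tau=h\,x_\alpha(1),\qquad h\in\bH(\FF),\quad c_0(h)=1.
\]
An element of $\bG(\FF)$ conjugating one such automorphism to another normalizes their unique Borel subgroup, so it lies in $\bB(\FF)$. Its component in $\bT$ is killed by $\alpha$ and $\beta$, so it is trivial. The element is therefore $y\,x_\alpha(r)$ with $y\in\bH(\FF)$, and by \eqref{eq:Ar} its effect is
\begin{equation}\label{eq:action}
c(h)\longmapsto A_r\,c(h)-(A_1-\id)\,c(y).
\end{equation}
By \eqref{eq:H}, conjugation by $\bU_{3\alpha+\beta}(\FF)$ changes $c_4(h)$ arbitrarily without changing $c(h)$. So the conjugacy classes are the orbits of \eqref{eq:action} on the vectors $(1,c_1,c_2,c_3)$. Now
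\[
(A_1-\id)(y_0,y_1,y_2,y_3)=(0,\ y_0,\ y_0+2y_1,\ y_0+3y_1+3y_2).
\]
If $p\neq2,3$, these are all the vectors with $c_0=0$, and there is one orbit. If $p=2,3$, they are the vectors with $c_0=0$ and $c_p=c_1$. On the vectors with $c_0=1$, the map $A_r$ adds $r^p-r$ to $c_p-c_1$. Hence the class of $c_p-c_1$ in $\FF/\wp(\FF)$ is a complete invariant, and its value on $\rho_\lambda$ is $\lambda$.
\end{proof}

Theorems \ref{th:type2}, \ref{th:type4}, \ref{th:involutions} and \ref{th:unipotent} together give all the conjugacy classes in $\Aut(\cC)$.

\begin{remark}
For $p\neq3$, the elements of order $3$ in \cite[Theorem 5.1]{Eld} are those of Theorem \ref{th:type2}(1) and those of Corollary \ref{co:type4}(1) with trace $-1$. For $p=3$, the elements in \cite[Theorem 6.3]{Eld} are those of items (1)--(4) of Theorem \ref{th:unipotent}.
\end{remark}

\begin{remark}
As a check, let $\FF$ be finite with $q$ elements. For $s\notin\FF$ the group $\Gamma(\cK,s)$ is trivial unless $f_s$ is a cube, when it has order $3$. The theorems give the following numbers of classes, and the totals agree with \cite{Chang,Enomoto}.
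\[
\begin{array}{c|ccc|c}
&\text{type }2&\text{type }4&\text{type }8&\text{total}\\ \hline
p\geq5&q^2+1&2q+1&7&q^2+2q+9\\
p=3&q^2-2&2q+1&9&q^2+2q+8\\
p=2&q^2+2&2q-2&8&q^2+2q+8
\end{array}
\]
\end{remark}

\section{Centralizers}\label{se:centralizers}

Let $\bZ$ be the centralizer of $\tau$ in the automorphism group scheme of $\cC$. Below, $R$ denotes a commutative $\FF$-algebra.

\begin{theorem}\label{th:cent24}
If $\tau$ is not unipotent, then $\bZ$ is smooth. More precisely:
\begin{enumerate}
\item For type $2$, $\bZ$ is the centralizer of $\tau$ in $\SU(\cW,\sigma)$. This is the whole group if $m=1$. If $m=2$, its points are the $\varphi$ with $\varphi(v)=kv$ for some $k\in\cK\otimes R$ of norm $1$. If $m=3$, then $\bZ(R)=\{e\in\cE\otimes R:e\bar e=1=N(e)\}$.
\item For type $4$, with $\tau=\psi_{a,b}$, $\bZ$ is the quotient by $\bG_m$ of the group of couples $(c,d)$ of invertible elements with $ca=ac$, $db=bd$ and $n(c)=n(d)$.
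\end{enumerate}
\end{theorem}
\begin{proof}
(1) A point $\varphi\in\bZ(R)$ preserves $\cK\otimes R$ and $\cW\otimes R$. It fixes the trace $s$ of $\tau$, so it is the identity on $\cK\otimes R$. The three descriptions follow. Over $\Fbar$, $\bZ$ is the kernel of the determinant on the smooth group of units of the algebra of $3\times3$ matrices commuting with $\tau$. The differential of the determinant is the trace. The matrices $\tau$ and $\tau^{-1}$ have different traces, namely the two components of $s$. So the differential is nonzero and $\bZ$ is smooth.

(2) Take $(a,b)$ admissible. The group $\bZ$ stabilizes $\cQ=\ker\delta^8$. A point $\psi_{c,d}$ commutes with $\tau$ if and only if $(cac^{-1},dbd^{-1})=(ra,rb)$ for a scalar $r$, and $t(a)-t(b)=1$ forces $r=1$. On the smooth group of couples of units commuting with $a$ and $b$ respectively, the character $n(c)/n(d)$ has differential $t(c)-t(d)$. This is nonzero at $(a,b)$, so the kernel is smooth, and so is its quotient $\bZ$.
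\end{proof}

For unipotent elements, the reduced centralizers over $\Fbar$ are tabulated in \cite{LS}, and the dimensions of the Lie algebras can be read from \cite{Lawther}. For $p=3$, items (1)--(4) below correspond to the results of \cite[\S7]{Eld}.

\begin{theorem}\label{th:cent8}
The centralizers of the unipotent automorphisms $\neq\id$ are as follows.
\begin{enumerate}
\item For $g_1$, $\bZ=\bS_\alpha\ltimes\bH$.
\item For $g_2$, $\bZ=\bS_\beta\ltimes\bV$ if $p\neq2,3$, and $\bZ=\bS_\beta\ltimes\bM$ if $p=3$.
\item For $g_3$ and $p=3$, $\bZ=\bU$.
\item For $\tau_{\cK,a}$ there is an exact sequence $1\to\bN\to\bZ\to\bO\to1$. Here $\bN$ is smooth, connected and unipotent of dimension $4$, and $\bO$ is the group of linear automorphisms of $\cK$ preserving the forms $n(k)$ and $t(ak^3)$. The group $\bO$ is a form of $\boldsymbol\mu_3\rtimes\mathbb Z/2$.
\item For $\rho_\lambda$, $\bZ$ is a smooth two-dimensional subgroup of $\bU$. It has $p$ components if $p=2,3$, and it is connected otherwise.
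\item For $\iota_{\cK,\frb}$ and $p=2$, $\bZ=\bN_\frb\rtimes\SO(\frb)$. Here $\SO(\frb)$ is the group of isometries of determinant $1$ of the bilinear form $\frb$, and $\bN_\frb$ is the subgroup of the vector group $\FF\oplus\cB_0$ with equation $r^2+r+\frb(y,y)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The group $\bZ$ stabilizes $I(\tau)$, the last nonzero $\delta^j(\cC)$. Lemma \ref{le:parabolic} will be applied to this subspace.

(1) Here $\bZ\subseteq\bP_\alpha$, and $\bP_\alpha$ acts on $\bU_{3\alpha+2\beta}$ through the determinant of $\bL_\alpha$.

(2), (3) Here $\bZ\subseteq\bP_\beta$. By \eqref{eq:V}, the point $l\,x_\alpha(r)x_{\alpha+\beta}(r')y$, with $l\in\bL_\beta(R)$ and $y\in\bV(R)$, conjugates $g_2$ to
\[
x_{2\alpha+\beta}(\det l)\cdot l\,x_{3\alpha+\beta}(\pm3r)\,x_{3\alpha+2\beta}(\pm3r')\,l^{-1},
\]
and it conjugates $g_1$ to $lg_1l^{-1}$. The centralizer of $g_1$ in $\bS_\beta$ is $\bU_\beta$, and both assertions follow.

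(4) By \eqref{eq:forms}, the action on $\cC/\ker\delta^2$ gives a homomorphism $\pi:\bZ\to\bO$. To study it we may assume $\FF=\Fbar$ and $\tau=g_4$, so that $\bZ\subseteq\bP_\alpha$. The map $\delta^2$ identifies $\cC/\ker\delta^2$ with $\Pi$, so $\ker\pi=\bZ\cap\bH$. By \eqref{eq:H} this is the subgroup $c_0=c_3$ of $\bH$.

In suitable coordinates the two forms are $k_1k_2$ and $k_1^3+k_2^3$, so $\bO=\boldsymbol\mu_3\rtimes\mathbb Z/2$. The center of $\SL_3$ maps isomorphically onto $\boldsymbol\mu_3$. An automorphism interchanging $e_1$ and $e_2$ takes $g_4$ to another single Jordan block in $\SL_3$. So its product with a suitable element of $\SL_3(\FF)$ lies in $\bZ(\FF)$ and maps outside $\boldsymbol\mu_3$. Hence $\pi$ is a quotient map.

(5) Every line in $I(\tau)\otimes\Fbar$ is spanned by a fixed element of square zero. Its stabilizer is a conjugate of $\bP_\beta$ that contains $\tau$, and hence contains the unique Borel subgroup $\bB$ through $\tau$. So the line is $\Fbar v_3$, and $\bZ\subseteq\bP_\beta$. The image of $\bZ$ in $\bL_\beta$ centralizes $x_\beta(1)$, so $\bZ\subseteq\bB$. Comparing the $\alpha$- and $\beta$-coordinates gives $\bZ\subseteq\bU$.

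Write $\tau=h\,x_\alpha(1)$, and let $y\in\bH(R)$ have coordinates $y_0,\dots,y_4$. By \eqref{eq:action}, conjugation by $y\,x_\alpha(r)$ preserves $c(h)$ if and only if
\[
y_0=r,\qquad2y_1=r^2-r,\qquad3(y_1+y_2)=r^3-r+3r\,c_2(h).
\]
By \eqref{eq:H}, the condition on $c_4(h)$ expresses $y_3$ as a polynomial in $r,y_0,y_1,y_2$, while $y_4$ is free. So $\bZ$ is an affine plane if $p\neq2,3$. Otherwise it is the disjoint union of $p$ affine planes, one for each root of $r^p=r$.

(6) A point of $\bZ$ preserves $\cB_0$, the form $\frb=\omega|_{\cB_0}$, and the restriction of $\Phi$ to $\cB_0$, which is $\omega(x,yz)$. This gives a homomorphism $\bZ\to\SO(\frb)$, which is split by $\cK$-linear extension.

A point $\varphi$ of the kernel fixes $\cB$ elementwise, so it is determined by $\varphi(u)$. As $\delta\varphi(u)=1$, we have $\varphi(u)=u+r+y$ with $r\in R$ and $y\in\cB_0\otimes R$. Comparing norms gives $r^2+r+\frb(y,y)=0$. So the kernel is a closed subgroup of the smooth group $\bN_\frb$. Step \textbf{(i)} in the proof of Theorem \ref{th:involutions}, applied to $u$ and to $u+r+y$, shows that it contains all the $\Fbar$-points. Hence it equals $\bN_\frb$.
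\end{proof}

\begin{corollary}
The centralizer of $\tau\in\Aut(\cC)$ is smooth, except when $p=3$ and $\tau$ is some $\tau_{\cK,a}$, or $p=2$ and $\tau$ is some $\iota_{\cK,\frb}$. In these two cases it is not smooth.
\end{corollary}
\begin{proof}
In (4), $\bZ$ is smooth if and only if $\bO$ is, that is, if and only if $p\neq3$. In (6), $\frb$ becomes the standard scalar product over $\Fbar$. The Lie algebra of $\SO(\frb)$ consists of the symmetric matrices of trace zero, so it has dimension $5$. The $\Fbar$-points preserve the linear form $\sqrt{\frb(y,y)}$, so they fix $(1,1,1)$. They form the symplectic group of its orthogonal plane, which has dimension $3$.
\end{proof}

\section{Real elements in $G_2$}\label{se:real}

An element of a group is \emph{real} if it is conjugate to its inverse. It is \emph{strongly real} if it is a product of two elements of square one or, equivalently, if an element of square one conjugates it to its inverse. The two notions were compared for $G_2$ by Singh and Thakur \cite{ST1,ST2} in characteristic $\neq2$. The classification settles the question for every element over every field.

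\begin{theorem}\label{th:real}
An automorphism $\tau$ of a Cayley algebra is strongly real, except in the following cases, in which it is not real:
\begin{enumerate}
\item $\tau$ has type $2$, $m=3$, and the square of its class in $\Gamma(\cK,s)$ is nontrivial;
\item $p=3$ and $\tau$ is conjugate to $\rho_\lambda$ with $\lambda\notin\wp(\FF)$.
\end{enumerate}
In particular, every real element is strongly real.
\end{theorem}
\begin{proof}
\textbf{(i)}\quad Suppose that $\tau=\psi_{a,b}$ stabilizes a quaternion subalgebra $\cQ$. (For $p\neq2$ this case is due to Wonenburger \cite{Won}.) Since $\tau^{-1}=\psi_{\bar a,\bar b}$, it is enough to find $c,d$ of trace zero, with $n(c)=n(d)\neq0$, $cac^{-1}=\bar a$ and $dbd^{-1}=\bar b$. Then $\psi_{c,d}$ has square one and inverts $\tau$.

If $\cQ$ is a division algebra, take $c=d\ne0$ orthogonal to $1,a,b$. If $\cQ=M_2(\FF)$, both can be taken of trace $0$ and determinant $-1$. This is clear for a scalar $a$. Otherwise identify the $\FF[a]$-modules $\FF^2$ and $\FF[a]$, and let $c$ be the conjugation of $\FF[a]$. The same applies to $b$.

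This covers $\id$, $g_1$, $g_2$ and type $4$. It also covers type $2$ with $m\leq2$, where $\tau$ stabilizes $\cK\oplus\cK y$ for a nonisotropic $y\in\cW$ with $\tau(y)=zy$. Involutions are trivially strongly real.

\smallskip
\noindent\textbf{(ii)}\quad Let the pair be $P(\cK,s;b,k)$ with $s\notin\FF$. An automorphism $\varphi$ that inverts $\tau$ takes $s$ to $\bar s$. So it is the conjugation on $\cK$, and $\varphi(ew)=\bar e\,e_0w$ for some $e_0\in\cE$. Such a map takes $\sigma$ to its conjugate if and only if $e_0\bar e_0=1$, and then $\varphi^2=\id$. As $\Phi(w,\xi^{-1}w,\xi^{-2}w)=-ka_0$, it takes $\Phi$ to its conjugate if and only if $N(-e_0)=\bar k/k$.

Hence $\tau$ is real if and only if the class of $(1,\bar k/k)$ is trivial, and it is then strongly real. This condition says that $(b,k)^2$ has trivial class, because $(b,k)^2(1,\bar k/k)=(b\bar b,N(b))$.

\smallskip
\noindent\textbf{(iii)}\quad Let $\tau=\tau_{\cK,a}$. If $p\neq2$, take $\theta=1/2$. The $\cK$-algebra automorphism $j$ of $\cE$ with $j(\xi)=\xi^{-1}$ preserves $\ell$, commutes with the involution, and has determinant $-1$. So $ew\mapsto-j(e)w$ lies in $\SU(\cW,\sigma)$, has square one, and inverts $\tau$.

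If $p=2$, we may assume $\tau\in\bU(\FF)$ by Lemmas \ref{le:fitting} and \ref{le:parabolic}. As $\tau$ is not regular, it lies in $\bH(\FF)$ or in $\bM(\FF)$. In the second case, conjugation by $\bS_\beta(\FF)$ removes its $\alpha$-coordinate. So we may assume $\tau\in\bH(\FF)$. Then $\tau^2\in\bU_{3\alpha+2\beta}(\FF)$, and $c_i(\tau)\neq0$ for some $i\leq3$, since $\delta^2\neq0$. By \eqref{eq:H} there is $r\in\FF$ with $[x_{(3-i)\alpha+\beta}(r),\tau]=\tau^{-2}$. This root element has square one and inverts $\tau$.

\smallskip
\noindent\textbf{(iv)}\quad If $p=2$, then $\rho_\lambda$ is the product of the involutions $x_\beta(1)x_{2\alpha+\beta}(\lambda)$ and $x_\alpha(1)$. If $p\neq2$, let $\eta\in\bT(\FF)$ be the involution with $\alpha(\eta)=\beta(\eta)=-1$. It inverts $g_3$, and $\rho_0$ is the product of the involutions $x_\beta(1)\eta$ and $\eta\,x_\alpha(1)$. Finally, for $p=3$,
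\[
\eta\rho_\lambda^{-1}\eta=x_\alpha(1)\,x_{3\alpha+\beta}(-\lambda)\,x_\beta(1)
\]
is conjugate to $\rho_{-\lambda}$. So $\rho_\lambda$ is real if and only if $\lambda\in\wp(\FF)$, and then it is conjugate to $\rho_0$.
\end{proof}

\begin{remark}
Exception (2) occurs over every finite field of characteristic $3$. So this characteristic has to be excluded from the statement in \cite{ST1} that all unipotent elements are products of two involutions.
\end{remark}

\end{document}
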